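# On the Self-Propulsion of a Rigid Body by an Internal Mass in a Viscous Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sealed rigid body $\mathscr B$ is immersed in a Navier–Stokes liquid that occupies the rest of $\mathbb R^3$. The body is free to translate and rotate, and no external force is present. Its only actuator is a point mass that can be moved inside an arbitrarily small cavity. We prove that, whatever the shape of $\mathscr B$, its mass distribution and the viscosity, this mass can steer $\mathscr B$ from rest to any prescribed position and orientation, in the class of weak solutions. Unless $\mathscr B$ is hydrodynamically isotropic, it can also follow any given path as closely as we wish. For isotropic bodies, such as a ball, the proof uses a thrust that is cubic in the amplitude of the oscillations, whose low-frequency limit we compute explicitly. The same computation shows that every translating body, with or without fore-and-aft symmetry, is propelled by a suitable periodic force of zero average.

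**AMS codes.** 76D05, 76D55, 35Q70, 93B05.

## 1. Introduction

Most swimmers push on the surrounding liquid with a moving part of their surface. A sealed capsule has no such part, and this raises a classical question.

> *Can a rigid body travel through a liquid merely by moving a mass in its interior?*

In a vacuum it cannot. In a perfect fluid the answer depends on the anisotropy of the added mass, as shown by Kozlov and Ramodanov [13]. In a resistant medium the question has been studied with postulated drag laws [3], with asymptotic and simplified models [4], and by numerical simulation [6, 19].

A rigorous theory of propulsion by oscillations in a Navier–Stokes liquid is recent. Galdi [9] treated oscillating boundary data, and Galdi, Muha and Radošević [10] treated a translating body that changes its shape. The key idea of [10] is to split the flow into its average and its oscillation, and to rescale the average by the square of the amplitude. The net velocity is then read off by a reciprocity argument with auxiliary Stokes flows. The resulting thrust depends on the frequency.

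The work closest to ours is that of Edelmann, Galdi, Karakouzian and Richter [5]. They consider a translating rigid body driven by a force of zero average, and characterize propulsion at the second order by means of a thrust functional. That this functional does not vanish is checked numerically, for bodies without fore-and-aft symmetry. For symmetric bodies it vanishes, although computations indicate that propulsion still occurs. To our knowledge, propulsion in this problem has not been proved for any shape.

Steering has been established for *deformable* swimmers in potential flow [2] and in Stokes flow [15], and for ciliated swimmers in Stokes flow [16]. For the Navier–Stokes equations, local results on articulated swimmers are given in [1]. We know of no such result for a body with an internal mass.

We answer both questions for every smooth shape.

* A free body with one internal mass can reach any position and orientation (Theorem 9.1).
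* A translating body is propelled by the force $\delta(\cos\sigma t+\cos2\sigma t)e$, for all small $\delta$ and all frequencies $\sigma$ outside a discrete set (Theorem 10.1).

The argument develops in three steps.

1. We carry the expansion of [10] to the third order, with rotation allowed. We show that it describes every weak solution over times long enough for a finite displacement.
2. We evaluate the second-order thrust at low frequency. It is then an explicit expression in the resistance matrix, and it generates all rigid displacements unless the body is isotropic.
3. For isotropic bodies we evaluate the third-order thrust. Its leading part is produced far from the body, sees the shape only through the resistance matrix, and never vanishes.

The far-field mechanism in Step 3 is the one behind the formal history force of Lovalenti and Brady [17]. The relative energy method, and the control-theoretic tools [12, 14], are classical.

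Sections 2 and 3 contain the formulation and the function spaces, and Section 4 the linear theory. Step 1 occupies Sections 5 and 6, Step 2 Section 7, and Step 3 Section 8. The two theorems are proved in Sections 9 and 10.

## 2. Formulation of the Problem

We use a frame attached to $\mathscr B$. The outer surface $\Sigma$ of $\mathscr B$ is connected and of class $C^\infty$. It encloses a bounded domain $\Omega_0$, and the liquid fills the exterior domain $\varOmega$.

Units are chosen so that the liquid has density and viscosity equal to 1. The density $\varrho$ equals 1 in $\varOmega$. In $\Omega_0$ it is bounded and nonnegative, with positive integral $M_0$. A point mass $m>0$ occupies the position $y(t)$ in an open ball $U\subset\Omega_0$. The function $y$ is the control.

Let $\mathfrak e$ be the space of rigid fields $\xi(x)=\gamma_\xi+\omega_\xi\times x$, and let $\mathfrak t\subset\mathfrak e$ be the constant ones. With the bracket
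$$[\xi,\eta](x)=\omega_\xi\times\eta(x)-\omega_\eta\times\xi(x),$$
$\mathfrak e$ is the Lie algebra of the group $SE(3)$ of rigid displacements. We regard the elements of both as $4\times4$ matrices.

The position $g(t)\in SE(3)$ of the body and its velocity $\xi=\gamma+\omega\times x$ are related by $\dot g=g\xi$, $g(0)=1$. The velocity of the point mass is $q=\xi(y)+\dot y$. The equations of motion are
$$
\begin{gathered}
\partial_tv+(v-\xi)\cdot\nabla v+\omega\times v=\Delta v-\nabla p,\qquad \operatorname{div}v=0\quad\text{in }\varOmega,\\
v=\xi\ \text{ on }\Sigma,\qquad v\to0\ \text{ at infinity},\\
\int_{\Omega_0}\varrho(\dot\xi+\omega\times\xi)\cdot\eta+m(\dot q+\omega\times q)\cdot\eta(y)=-\int_\Sigma\eta\cdot\mathbb T(v,p)n\quad\text{for all }\eta\in\mathfrak e .
\end{gathered}\tag{2.1}
$$
Here $\mathbb T$ is the Cauchy stress and $n$ points out of the liquid. Since $q\cdot(\omega_\eta\times q)=0$, we have
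$$(\dot q+\omega\times q)\cdot\eta(y)=\frac{d}{dt}\big(q\cdot\eta(y)\big)-q\cdot[\xi,\eta](y).\tag{2.2}$$

**Remark 2.1.** In the *translational model* of [5, 10], a suitable torque prevents rotation. This amounts to replacing $\mathfrak e$ by $\mathfrak t$. The last equation in (2.1) then reads
$$(M_0+m)\dot\gamma=-m\ddot y-\int_\Sigma\mathbb Tn,$$
so a periodic $y$ is the same as a periodic force of zero average. Sections 3–6 apply verbatim to this model.

**Remark 2.2.** Consider a ball in potential flow, or subject only to the steady Stokes drag. The balance of momentum can then be integrated, and it confines the ball to a bounded region as long as the velocities are bounded. For a ball, Theorem 9.1 is therefore invisible in both approximations.

## 3. Notation and Relevant Function Spaces

We extend $v$ by $\xi$ in $\Omega_0$. If a field $v$ is rigid in $\Omega_0$, we write $\hat v=\gamma_v+\omega_v\times x$ for the corresponding element of $\mathfrak e$.

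Let $\mathcal C$ be the space of solenoidal fields in $C_0^\infty(\mathbb R^3)$ that are rigid near $\overline{\Omega_0}$. Let $\mathcal H$ and $\mathcal D$ be its completions in the norms $\|v\|_2$ and $\|\nabla v\|_2$. The space $\mathcal D$ consists of the solenoidal fields in $L^6$ that are rigid in $\Omega_0$ and have gradient in $L^2$; see [7]. With $\langle x\rangle=1+|x|$, the Sobolev and Hardy inequalities give
$$|\hat v|+\|v\|_6+\|v/\langle x\rangle\|_2\le C\|\nabla v\|_2 .$$
The norm of the dual of $\mathcal D$ is denoted by $\|\cdot\|_{-1}$. We set
$$
\begin{gathered}
\langle v,\varphi\rangle=\int\varrho\,v\cdot\varphi,\qquad a(v,\varphi)=\int\nabla v:\nabla\varphi,\\
b(v,w,\varphi)=\int\varrho\,w\cdot\big[(v-\hat v)\cdot\nabla\varphi+\omega_v\times\varphi\big],
\end{gathered}
$$
with integrals over $\mathbb R^3$. The form $b$ is skew-symmetric in its last two arguments.

Let $\mathscr D^\beta$ be the space of fields that are smooth in $\overline\varOmega$ and satisfy $|\nabla^jv|\le C_j\langle x\rangle^{-\beta-j}$ there for all $j$. We fix $\alpha=11/4$ and put $\|w\|_*=\sup\langle x\rangle^\alpha|w|$. Since $\|\langle x\rangle w\|_2\le C\|w\|_*$, we have
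$$
\begin{gathered}
|\langle w,\varphi\rangle|\le C\|w\|_*\|\nabla\varphi\|_2,\qquad
|b(v,w,\varphi)|\le C\|v\|_\infty\|w\|_*\|\nabla\varphi\|_2,\\
|b(\varphi,w,\varphi)|\le C\|w\|_*\|\nabla\varphi\|_2^2 .
\end{gathered}\tag{3.1}
$$

A *trigonometric polynomial* is a real finite sum $u=\sum u_\sigma e^{i\sigma t}$, with arbitrary real frequencies. Its average is $\bar u=u_0$, and $u^\sharp=u-\bar u$.

Testing (2.1) with $\varphi\in\mathcal C$ gives $\mathcal N(v,y)=0$, where
$$\mathcal N(v,y)(\varphi)=\langle\dot v,\varphi\rangle+a(v,\varphi)-b(v,v,\varphi)+m(\dot q+\omega_v\times q)\cdot\varphi(y),\qquad q=v(y)+\dot y .$$

**Definition 3.1.** A *weak solution* on $[0,T]$ is a weakly continuous function $v:[0,T]\to\mathcal H$, with $v\in L^2(0,T;\mathcal D)$, having the following two properties.

(a) For every $\varphi\in\mathcal C$, we have $\mathcal N(v,y)(\varphi)=0$ in the sense of distributions in $t$, the last term being written as in (2.2).

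(b) With $E=\frac12\langle v,v\rangle+\frac m2|v(y)|^2$, for all $t$,
$$E(t)+\int_0^ta(v,v)\le E(0)-m\int_0^t(\ddot y+\omega_v\times\dot y)\cdot v(y).\tag{3.2}$$

Fix increasing finite-dimensional subspaces of $\mathcal C$ such that every element of $\mathcal C$ is a $C^1$-limit of elements of their union supported in a common ball.

**Lemma 3.1.** *Let $v(0)\in\mathcal H$ be given. The Galerkin approximations in these subspaces exist on $[0,T]$ and depend continuously on $y\in C^2([0,T];U)$. Suppose that $y_N\to y$ in $C^2$, and let $v^N$ be the $N$-th approximation with control $y_N$. Then a subsequence of $v^N$ converges to a weak solution with control $y$, and the positions $g^N$ converge uniformly to $g$.*

*Proof.* The argument is that of Serre [18], because the terms containing $m$ involve only $\hat v$. The Galerkin system has a positive definite mass matrix and satisfies (3.2) with equality. Gronwall's lemma bounds $v^N$ in $L^\infty(\mathcal H)\cap L^2(\mathcal D)$.

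By (2.2), the functions $\langle v^N,\varphi\rangle+mq^N\cdot\varphi(y_N)$ are equicontinuous for each basis element $\varphi$. Hence a subsequence converges weakly in $\mathcal H$ for every $t$, and strongly in $L^2(0,T;L^2_{\rm loc})$. In particular, $\hat v^N$ converges in $L^2(0,T)$. This suffices to pass to the limit in the equation, in (3.2), and in $\dot g^N=g^N\hat v^N$. $\square$

## 4. Solutions to a Linear Problem

Fix $y_0\in U$ and put $\langle v,\varphi\rangle_0=\langle v,\varphi\rangle+m\,v(y_0)\cdot\varphi(y_0)$. For $\sigma\in\mathbb R$ consider the problem
$$i\sigma\langle v,\varphi\rangle_0+a(v,\varphi)=\ell(\varphi)\quad\text{for all }\varphi\in\mathcal C.\tag{4.1}$$
By the Lax–Milgram lemma, it has a unique solution if $\|\ell\|_{-1}<\infty$, and
$$\|\nabla v\|_2+|\sigma|^{1/2}\|v\|_2\le C\|\ell\|_{-1}.\tag{4.2}$$
For $\sigma\ne0$, solvability in $W^{1,2}$ only requires $\ell$ to be bounded in the $W^{1,2}$-norm.

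The fundamental solution in the whole space is
$$E_\sigma=Y_\sigma I+(i\sigma)^{-1}\nabla^2(Y_0-Y_\sigma),\qquad Y_\sigma=\frac{e^{-\sqrt{i\sigma}|x|}}{4\pi|x|},$$
and $E_0$ is the Stokeslet. By scaling,
$$|\nabla^jE_\sigma|\le C_j|x|^{-1-j}(1+|\sigma||x|^2)^{-1}.\tag{4.3}$$
Put $\mu_\sigma=\langle x\rangle^{-1}(1+|\sigma||x|^2)^{-1}$. For $c\in\mathbb R^3$ define
$$\varphi_{R,c}=\tfrac12\operatorname{curl}\big(\chi(|x|/R)\,c\times x\big),$$
where $\chi$ is a smooth cut-off equal to 1 on $[0,1]$. Thus $\varphi_{R,c}=c$ for $|x|\le R$.

**Lemma 4.1.** *Let $\ell(\varphi)=\int_\varOmega G\cdot\varphi+\Lambda(\hat\varphi)$, where $\Lambda$ is a linear form on $\mathfrak e$.*

(a) *If $\sigma\ne0$ and $G\in\mathscr D^\alpha$, then $v\in\mathscr D^\alpha$, with continuous dependence on $(G,\Lambda)$.*

(b) *If $\sigma\neq0$ and $G=0$, then $v\in\mathscr D^3$, and $\operatorname{curl}v$ decays exponentially with all its derivatives. Define $F$ by $F\cdot c=\Lambda(c)$. Uniformly for $|\sigma|\le1$ we have $|v|\le C|\Lambda|\mu_\sigma$ and, for large $|x|$,*
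$$|v-E_\sigma F|\le C|\Lambda|\,(|x|^{-1}+|\sigma|)\,\mu_\sigma .$$

(c) *If $\sigma=0$ and $G$ decays exponentially with all its derivatives, then $v-E_0F$ obeys the bounds of $\mathscr D^2$ for large $|x|$. Here $F\cdot c=\lim_{R\to\infty}a(v,\varphi_{R,c})$.*

*Proof.* By (4.2) and local regularity for the Stokes system [8, Chapter IV], all local norms of $v$ and $\nabla p$ are controlled by the data. In case (b) this holds uniformly for $|\sigma|\le1$.

Cut $v$ off near the body and restore the divergence with Bogovskii's operator [8, Section III.3]. This is possible because $v$ has zero flux. We obtain a solenoidal field $\tilde v$, equal to $v$ outside a fixed ball, with $\tilde v=E_\sigma*\tilde G$. The field $\tilde G$ is smooth, equals $G$ outside that ball, and is controlled by the data.

We have $E_\sigma*\tilde G=Y_\sigma*\mathbb P\tilde G$, where $\mathbb P$ is the Leray projector. Convolution with $Y_\sigma$ preserves the bounds of $\mathscr D^\alpha$. So does $\mathbb P$, because $0<\alpha<3$. To see this, split the convolution at distance $|x|/2$ from $x$, and move the derivatives onto $\tilde G$ in the near part. This gives (a).

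In case (b), $\tilde G$ has compact support. Testing the equations of $v$ and $\tilde v$ with $\varphi_{R,c}$, for a fixed large $R$, gives $\int\tilde G=F+O(|\sigma||\Lambda|)$. The assertions follow from (4.3) and the formula for $E_\sigma$.

Part (c) follows by expanding $E_0*\tilde G$, since $a(E_0F,\varphi_{R,c})=F\cdot c$. $\square$

For $\eta\in\mathfrak e$, let $h_\eta\in\mathcal D$ be the steady Stokes flow in $\varOmega$ with $\hat h_\eta=\eta$. The *resistance matrix* defines the scalar product $(\xi,\eta)_M=a(h_\xi,h_\eta)$ on $\mathfrak e$. On $\mathfrak t$ we write $(c,c')_M=Kc\cdot c'$, with $K$ symmetric and positive definite. The reciprocity relation is
$$a(v,h_\eta)=(\hat v,\eta)_M\quad\text{for all }v\in\mathcal D.\tag{4.4}$$
By Lemma 4.1(c), for large $|x|$,
$$h_c=E_0Kc+O(|x|^{-2})\quad(c\in\mathfrak t),\qquad h_\eta=O(|x|^{-2})\quad(\eta\in\mathfrak t^\perp),\tag{4.5}$$
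with the corresponding bounds for the derivatives. Orthogonality in $\mathfrak e$ always refers to $(\cdot,\cdot)_M$.

**Definition 4.1.** The body is *isotropic* if $K$ is a multiple of the identity and $\mathfrak t^\perp$ consists of the rotations about some point. We then take this point as the origin and write $\mathfrak t^\perp=\mathfrak{so}(3)$.

## 5. Construction of Approximate Solutions

A *stroke* is a pair $(y_0,F)$, where $y_0\in U$ and $F(t)$ is an $\mathbb R^3$-valued trigonometric polynomial with $\bar F=0$. Let $m\ddot s=-F$ and $\bar s=0$.

Insert $y=y_0+\delta s$ and $v=\delta v_1+\delta^2v_2+\delta^3v_3$ into $\mathcal N$. With $\mathcal L(v)(\varphi)=\langle\dot v,\varphi\rangle_0+a(v,\varphi)$, the first three orders are
$$
\begin{aligned}
\mathcal L(v_1)(\varphi)&=F\cdot\varphi(y_0),\\
\mathcal L(v_2)(\varphi)&=b(v_1,v_1,\varphi)+\Lambda_2(\hat\varphi),\\
\mathcal L(v_3)(\varphi)&=b(v_1,v_2,\varphi)+b(v_2,v_1,\varphi)+\Lambda_3(\hat\varphi).
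\end{aligned}\tag{5.1}
$$
Write $\hat v_j=\xi_j=\gamma_j+\omega_j\times x$ and $q_1=\xi_1(y_0)+\dot s$. Then
$$\Lambda_2(\eta)=-m\Big[\frac d{dt}(\omega_1\times s)+\omega_1\times q_1\Big]\cdot\eta(y_0)-m(s\times\dot q_1)\cdot\omega_\eta .\tag{5.2}$$
By (2.2),
$$\overline{\Lambda_2}(\eta)=m\,\overline{q_1\cdot[\xi_1,\eta](y_0)}.\tag{5.3}$$
The form $\Lambda_3$ is a polynomial in $s,\xi_1,\xi_2$ and their time derivatives.

**Lemma 5.1.** *System (5.1) has a unique solution in trigonometric polynomials, with*
$$\bar v_1=0,\qquad v_1\in\mathscr D^3,\qquad v_2^\sharp\in\mathscr D^\alpha,\qquad \bar v_2\in\mathscr D^2,\qquad \bar v_3\in\mathcal D,\qquad v_3^\sharp\in W^{1,2}.$$

*Proof.* We solve (4.1) frequency by frequency. The functional $b(v,w,\cdot)$ has the form required in Lemma 4.1, with
$$G=-(v-\hat v)\cdot\nabla w-\omega_v\times w .$$
This gives the statements on $v_1$ and $v_2^\sharp$.

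For $v=w=v_1$, the field $G$ equals $(v_1-\hat v_1)\times\operatorname{curl}v_1$ up to a gradient, and the gradient can be absorbed in $\Lambda$. Hence Lemma 4.1(c) applies to $\bar v_2$. We must show that its Stokeslet vanishes. By rotational invariance,
$$\omega\times\varphi_{R,c}-(\omega\times x)\cdot\nabla\varphi_{R,c}=\varphi_{R,\omega\times c}.$$
Since $v_1\in\mathscr D^3$, (5.1) and (5.3) give
$$a(\bar v_2,\varphi_{R,c})=\overline{J_R(\omega_1\times c)}+O(R^{-1}),\qquad J_R(c')=\langle v_1,\varphi_{R,c'}\rangle+mq_1\cdot c' .$$
The first equation in (5.1) says that $\frac d{dt}J_R(c')=-a(v_1,\varphi_{R,c'})=O(R^{-2})$. As $J_R(c')$ has zero average, it is itself $O(R^{-2})$. Therefore $\bar v_2\in\mathscr D^2$.

In the third equation $G\in\mathscr D^2\subset L^2$, which determines $v_3^\sharp$. The average of $G$ does not involve $\bar v_2$, because $\bar v_1=0$. It thus lies in $\mathscr D^\alpha$, and this determines $\bar v_3$. $\square$

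The averages decay too slowly for (3.1), so we truncate them.

**Proposition 5.1.** *For small $\delta>0$ there are trigonometric polynomials $v_2^\delta,v_3^\delta$ with values in $\mathcal D\cap\mathscr D^\alpha$ such that the following holds. Let $C_0$ be fixed, let $0\le\beta\le C_0\delta$, and set*
$$V=\beta v_1+\beta^2v_2^\delta+\beta^3v_3^\delta .$$
*Then, uniformly in $t$ and $\beta$,*
$$
\begin{gathered}
\|V\|_*\le C\delta,\qquad \|\partial_\beta V\|_*\le C,\qquad \hat V=\beta\xi_1+\beta^2\xi_2+\beta^3\xi_3+o(\delta^3),\\
\|\mathcal N(V,y_0+\beta s)\|_{-1}=o(\delta^3).
\end{gathered}
$$

*Proof.* Cut $\bar v_2$ off in the annulus $\delta^{-1}<|x|<2\delta^{-1}$, with a Bogovskii correction. The result $\bar v_2^\delta$ is bounded in $\mathscr D^2$. Hence it is $O(\delta^{-3/4})$ in $\mathscr D^\alpha$, and
$$\|\nabla(\bar v_2^\delta-\bar v_2)\|_2\le C\delta^{3/2}.$$
Put $v_2^\delta=v_2^\sharp+\bar v_2^\delta$.

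Define the oscillatory part of $v_3^\delta$ by the third equation in (5.1), with $v_2^\delta$ in place of $v_2$. It is $O(\delta^{-3/4})$ in $\mathscr D^\alpha$ by Lemma 4.1(a). It tends to $v_3^\sharp$ in $W^{1,2}$, because the fields $G$ converge in $L^2$.

As the average of $v_3^\delta$, take elements of $\mathcal C$ that tend to $\bar v_3$ in $\mathcal D$ so slowly that their $*$-norms are $O(\delta^{-3/4})$.

The first three assertions are now clear. In $\mathcal N$, the terms of order one, two and three in $\beta$ are $0$, $O(\delta^{7/2})$ and $o(\delta^3)$. The higher-order terms are $O(\delta^{13/4})$, by (3.1) and because $\|v_2^\delta\|_\infty$ and the rigid parts are bounded. $\square$

We next average the equation $\dot g=g\xi$, with $\xi=\beta\xi_1+\beta^2\xi_2+\beta^3\xi_3$. There are unique $\mathfrak e$-valued trigonometric polynomials $\theta_j$ of zero average, and constants $\mathcal G_2,\mathcal G_3\in\mathfrak e$, such that $\Gamma=\exp(\beta\theta_1+\beta^2\theta_2+\beta^3\theta_3)$ satisfies
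$$\Gamma\xi\Gamma^{-1}-\dot\Gamma\Gamma^{-1}=\beta^2\mathcal G_2+\beta^3\mathcal G_3+O(\beta^4).\tag{5.4}$$
Indeed, at order $j$ this equation prescribes $\dot\theta_j+\mathcal G_j$ in terms of lower orders. In particular,
$$\dot\theta_1=\xi_1,\qquad \mathcal G_2=\bar\xi_2+\tfrac12\overline{[\theta_1,\xi_1]}.\tag{5.5}$$
The vector $\mathcal G_2$ is quadratic in $F$, and components of $F$ with distinct frequencies contribute additively to it.

**Definition 5.1.** The *thrust* of a stroke is $\mathcal G_2$ if $\mathcal G_2\ne0$, and $\mathcal G_3$ otherwise. Its *order* is 2 or 3 accordingly.

## 6. On the Resolution of the Nonlinear Problem

**Lemma 6.1.** *There is $c_0>0$ with the following property. Let $V\in C^1([0,T];\mathcal D\cap\mathscr D^\alpha)$ satisfy $\|V\|_*+|\dot y|\le c_0$. Then, for every weak solution $v$, the difference $w=v-V$ obeys*
$$\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\le C\Big(\|w(0)\|_2^2+\int_0^t\|\mathcal N(V,y)\|_{-1}^2\Big),$$
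*with $C$ independent of $T$.*

*Proof.* Since $V$ and $|x|\nabla V$ are in $L^2$, a cut-off argument allows us to use $V$ as a test function for $v$. Combine the resulting identity with (3.2) and with the definition of $\mathcal N(V,y)(w)$. By the skew-symmetry of $b$,
$$
\begin{aligned}
&\Big[\tfrac12\langle w,w\rangle+\tfrac m2|w(y)|^2\Big]_0^t+\int_0^t\|\nabla w\|_2^2\\
&\qquad\le\int_0^t\Big\{b(w,V,w)-m\big(\omega_w\times(V(y)+\dot y)\big)\cdot w(y)-\mathcal N(V,y)(w)\Big\}.
\end{aligned}
$$
By (3.1), the first two terms in braces are at most $Cc_0\|\nabla w\|_2^2$. They can be absorbed on the left, and Young's inequality concludes the proof. $\square$

**Proposition 6.1.** *Let $y_{\rm in}\in U$, and let $\mathcal G^1,\dots,\mathcal G^n$ be thrusts of orders $k_1,\dots,k_n$. Let $\chi_j\ge0$ be smooth functions supported in disjoint closed subintervals of $(0,1)$, and let*
$$\frac{dg_\infty}{d\tau}=g_\infty\sum_j\chi_j(\tau)^{k_j}\mathcal G^j,\qquad g_\infty(0)=1 .$$
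*For large $T$ there is $y\in C^\infty([0,T];U)$, equal to $y_{\rm in}$ near $0$ and $T$, such that*
$$\sup_{0\le t\le T}\big(|g(t)-g_\infty(t/T)|+\|v(t)\|_2\big)\to0\quad\text{as }T\to\infty,$$
*uniformly over all weak solutions starting from rest.*

*Moreover, if the $\chi_j$ are multiplied by factors ranging in a compact subset of $(0,\infty)$, the convergence is uniform in these factors, and $y$ depends continuously on them in $C^2$.*

*Proof.* Put $\epsilon=1/T$. While $\epsilon t$ lies in the $j$-th interval, use the $j$-th stroke with
$$\delta=\epsilon^{1/k_j},\qquad \beta=\delta\chi_j(\epsilon t),\qquad y=y_0+\beta s,$$
and take $V$ from Proposition 5.1. In the remaining intervals put $V=0$, and move the mass from one base point to the next along a fixed smooth function of $\epsilon t$.

The variation of $\beta$ adds $O(\delta\epsilon)$ to $\|\mathcal N\|_{-1}$. In the transfer intervals, $\|\mathcal N\|_{-1}=O(\epsilon^2)$. Thus $\|\mathcal N(V,y)\|_{-1}=o(\epsilon)$ throughout. Lemma 6.1 gives
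$$\sup_t\|w\|_2^2+\int_0^T\|\nabla w\|_2^2=o(\epsilon),\qquad\text{whence}\qquad \int_0^T|\hat w|\le CT^{1/2}\,o(\epsilon^{1/2})=o(1).$$

Let $\tilde g=g\Gamma^{-1}$, where $\Gamma=1$ in the transfer intervals. By (5.4),
$$\tilde g^{-1}\dot{\tilde g}=\epsilon\sum_j\chi_j(\epsilon t)^{k_j}\mathcal G^j+o(\epsilon)+O(|\hat w|).$$
The errors have integral $o(1)$ over $[0,T]$, and $\Gamma\to1$ uniformly. Gronwall's lemma in the variable $\tau=\epsilon t$ proves the claim. The last assertion is clear from the construction. $\square$

## 7. The Thrust at the Second Order

In this section and the next, $0<\sigma<\frac12$ and $L=\log(1/\sigma)$. We shall use the bounds
$$
\int\frac{\mu_\sigma}{\langle x\rangle}\le C\sigma^{-1/2},\qquad \int\frac{\mu_\sigma}{\langle x\rangle^2}\le CL,\qquad \|\mu_\sigma\|_2\le C\sigma^{-1/4},\qquad \|\langle x\rangle\mu_\sigma\|_2\le C\sigma^{-3/4}.\tag{7.1}
$$
Testing the first equation in (5.1) with $h_\eta$ gives
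$$(\xi_1,\eta)_M=F\cdot\eta(y_0)-\langle\dot v_1,h_\eta\rangle_0 .\tag{7.2}$$

Define an alternating bilinear map $\mathcal S:\mathfrak e\times\mathfrak e\to\mathfrak e$ by
$$(\mathcal S(A,B),\eta)_M=([A,B],\eta)_M+(B,[A,\eta])_M-(A,[B,\eta])_M ,$$
and let $\mathfrak p$ be the span of its values. For constant fields $c_1,c_2$,
$$(\mathcal S(c_1,c_2),\eta)_M=-\omega_\eta\cdot\big((\operatorname{tr}K)I-K\big)(c_1\times c_2).\tag{7.3}$$

**Lemma 7.1.** *Let $F=F_1\cos\sigma t+F_2\sin\sigma t$, and define $A_i\in\mathfrak e$ by $(A_i,\eta)_M=F_i\cdot\eta(y_0)$. Then*
$$2\sigma\,\mathcal G_2\to\mathcal S(A_1,A_2)\quad\text{as }\sigma\to0 .$$
*As $F_1,F_2\in\mathbb R^3$ and $y_0\in U$ vary, these limits form a symmetric set that spans $\mathfrak p$.*

*Proof.* By (7.1), (7.2) and Lemma 4.1(b),
$$\xi_1=A_1\cos\sigma t+A_2\sin\sigma t+O(\sigma^{1/2}),\qquad b(v_1,v_1,h_\eta)=O(\sigma^{-1/2}).$$
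Average the second equation in (5.1) and test it with $h_\eta$. Using (5.3) and $q_1=\dot s+O(1)$, and integrating by parts in time, we find
$$(\bar\xi_2,\eta)_M=\overline{F\cdot[\theta_1,\eta](y_0)}+O(\sigma^{-1/2}).$$
Now $\sigma\theta_1=A_1\sin\sigma t-A_2\cos\sigma t+O(\sigma^{1/2})$, and (5.5) gives the stated limit. Exchanging $F_1$ and $F_2$ changes its sign.

For the last claim it suffices to show that the bivectors $(F_1,y_0\times F_1)\wedge(F_2,y_0\times F_2)$ span $\Lambda^2\mathbb R^6$. They are polynomial in $y_0$, so their span contains each homogeneous part. With $N=F_1\times F_2$, the parts of degree 0, 1 and 2 are represented by
$$N,\qquad y_0\otimes N-(N\cdot y_0)I,\qquad (N\cdot y_0)\,y_0 .$$
These span the three blocks of $\Lambda^2\mathbb R^6$, of dimensions 3, 9 and 3. $\square$

**Lemma 7.2.** *Either $\mathfrak p$ generates the Lie algebra $\mathfrak e$, or the body is isotropic and $\mathfrak p=\mathfrak{so}(3)$.*

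*Proof.* The matrix $(\operatorname{tr}K)I-K$ is positive definite, so (7.3) shows that $\mathfrak p\supset\mathfrak t^\perp$. Hence the algebra $\mathfrak q$ generated by $\mathfrak p$ contains elements with every angular velocity. It follows that $\mathfrak q\cap\mathfrak t$ is invariant under rotations, and so equals $\mathfrak t$ or $\{0\}$.

In the first case $\mathfrak q=\mathfrak e$. In the second, $\mathfrak q=\mathfrak p=\mathfrak t^\perp$ is isomorphic to the algebra of rotations. The corresponding group is compact and therefore has a fixed point, which we take as the origin.

For $A=\omega\times x$ and $c_1,c_2\in\mathfrak t$ we then have
$$0=(\mathcal S(A,c_1),c_2)_M=\big(K(\omega\times c_1)-\omega\times Kc_1\big)\cdot c_2 .$$
Thus $K$ commutes with all rotations, and it is a multiple of the identity. $\square$

## 8. The Thrust at the Third Order

We treat two cases together.

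* **Case I.** The body is free and isotropic.
* **Case II.** The body is arbitrary, and the model is the translational one, so that all angular velocities vanish.

For $c\in\mathbb R^3$ put
$$\tilde b(v,w;c)=b(v,w,h_c)-\langle w,h_{\omega_v\times c}\rangle .$$
The contributions of $\Omega_0$ to these two terms cancel. Moreover, rotational invariance gives
$$\omega\times E_0c-(\omega\times x)\cdot\nabla E_0c-E_0(\omega\times c)=0 .$$
Since $K$ is scalar in Case I, it follows from (4.5) that, in both cases,
$$\Big|\tilde b(v,w;c)+\int w\cdot(\gamma_v\cdot\nabla h_c)\Big|\le C|c|\int\frac{|w|\,(|v|+|\omega_v|)}{\langle x\rangle^2}.\tag{8.1}$$
For a given stroke define
$$\mathcal T(c)=\overline{\tilde b(v_1,v_2^\sharp;c)+\tilde b(v_2^\sharp,v_1;c)+\tilde b(v_1,v_1;c_1)},\qquad c_1=-\omega_{\theta_1}\times c .$$
This is a sum over those triples of frequencies of $F$ that add up to zero.

**Lemma 8.1.** *In Case II, and in Case I provided that $\mathcal G_2=0$, we have $K\gamma_{\mathcal G_3}\cdot c=\mathcal T(c)$.*

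*Proof.* In Case II, $\mathcal G_3=\bar\gamma_3$. The formula is then the average of the third equation in (5.1), tested with $h_c$.

In Case I, let $Q$ be the rotational part of $\Gamma$. Since $\mathcal G_2=0$, (5.4) reads
$$\Gamma\xi=\dot\Gamma+\beta^3\mathcal G_3+O(\beta^4).$$
Hence $\overline{Q\gamma}=\beta^3\gamma_{\mathcal G_3}+O(\beta^4)$. Also, $c(t)=Q^\top c=c+\beta c_1+\beta^2c_2+\dots$ satisfies
$$\dot c(t)=-\omega\times c(t)+O(\beta^3).$$

Test the $j$-th equation in (5.1) with $h_{c_{3-j}}$, where $c_0=c$, then average and add. This amounts to taking the coefficient of $\beta^3$ in the average of $\mathcal N(v,y)(h_{c(t)})$. The field $\bar v_2$ drops out, so all integrals converge. We examine the terms in turn.

* By (4.4), the viscous term is $K\gamma\cdot c(t)=KQ\gamma\cdot c$. It contributes $K\gamma_{\mathcal G_3}\cdot c$.
* The term of the point mass is $\frac d{dt}(mq\cdot c(t))+O(\beta^4)$. It contributes nothing.
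* After integration by parts in time, $\langle\dot v,h_{c(t)}\rangle$ becomes $\langle v,h_{\omega\times c(t)}\rangle$. It combines with $-b(v,v,h_{c(t)})$ into $-\tilde b(v,v;c(t))$, and contributes $-\mathcal T(c)$.

The sum of these contributions is zero. $\square$

**Lemma 8.2.** *Let $|e|=1$, $d=K^{-1}e$, and*
$$F=f(\sigma t)\,e,\qquad f(\tau)=\cos\tau+\cos2\tau .$$
*In Case I assume that $y_0$ is parallel to $e$. Then*
$$\lim_{\sigma\to0}\sigma^{1/2}\,\mathcal T(d)=-\frac{(4-\sqrt2)\big(2|d|^2-(d\cdot e)^2\big)}{240\pi}<0 .$$

*Proof.* Write $f=\sum f_je^{ij\tau}$, where $f_j=\frac12$ for $j=\pm1,\pm2$.

*Step 1: the first order.* Let $u_1=\sum f_je^{ij\sigma t}E_{j\sigma}e$. By Lemma 4.1(b), (7.1) and (7.2),
$$|v_1|\le C\mu_\sigma,\qquad \|v_1-u_1\|_2\le C,\qquad \gamma_1=fd+O(\sigma^{1/2}).$$
In Case I we have, in addition,
$$|\omega_1|+|e\times\gamma_1|\le C\sigma L.\tag{8.2}$$

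To prove this, first take $\eta\in\mathfrak{so}(3)$ in (7.2). Then $F\cdot\eta(y_0)=0$ and $h_\eta=O(|x|^{-2})$, which gives the bound on $\omega_1$. Next take $\eta=c\perp e$. Then
$$\langle\dot v_1,h_c\rangle_0=\int\dot u_1\cdot E_0Kc+O(\sigma L),$$
and the integral vanishes by symmetry. This gives the other bound.

*Step 2: the second order.* In Case II, $\Lambda_2=0$. In Case I, $s$ is parallel to $e$ and of size $\sigma^{-2}$, so that
$$s\times\dot q_1=s\times(\dot\gamma_1+\dot\omega_1\times y_0).$$
Each time derivative gains a factor $\sigma$. Hence (5.2) and (8.2) give $|\Lambda_2|\le CL$.

In $b(v_1,v_1,\varphi)$, the terms containing $\omega_1$ are $O(\sigma^{1/4}L)\|\nabla\varphi\|_2$, by (7.1) and (8.2). The term $\int v_1\cdot(v_1\cdot\nabla\varphi)$ is $O(1)\|\nabla\varphi\|_2$. Therefore
$$\mathcal L(v_2^\sharp)(\varphi)=-\Big(\int u_1\cdot(fd\cdot\nabla\varphi)\Big)^\sharp+O(L)\|\nabla\varphi\|_2 .\tag{8.3}$$
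By (4.2) and (7.1),
$$|\xi_2^\sharp|+\|\nabla v_2^\sharp\|_2+\sigma^{1/2}\|v_2^\sharp\|_2\le C\sigma^{-1/4}.\tag{8.4}$$

Introduce $z=\sigma^{1/2}x$ and $\tau=\sigma t$. Then $u_1=\sigma^{1/2}U_1(z,\tau)$, with $U_1$ independent of $\sigma$. By (8.4), the Fourier coefficients of $v_2^\sharp$, as functions of $z$, are bounded in $W^{1,2}(\mathbb R^3)$.

Test (8.3) with $\varphi(z)$, where $\varphi$ is solenoidal, compactly supported, and constant near $z=0$. Such fields are dense among the solenoidal fields of $W^{1,2}(\mathbb R^3)$. The principal terms are of size $\sigma^{-1/2}$, and the error is $O(\sigma^{-1/4}L)$. Hence $v_2^\sharp$ converges weakly in $W^{1,2}$ to the unique periodic solution of zero average of
$$\partial_\tau U_2-\Delta U_2+\nabla P=(f\,d\cdot\nabla U_1)^\sharp,\qquad\operatorname{div}U_2=0\quad\text{in }\mathbb R^3 .$$

*Step 3: the leading term.* By (8.2), $|c_1|\le CL$. Using (8.1), (8.4) and Hardy's inequality, we find
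$$\tilde b(v_1,v_1;c_1)=O(L^2),\qquad \tilde b(v_2^\sharp,v_1;d)=O(\sigma^{-1/4}L),$$
$$\tilde b(v_1,v_2^\sharp;d)=-\int v_2^\sharp\cdot(fd\cdot\nabla E_0e)\,dx+O(\sigma^{-1/4}).$$
In the last line we have replaced $h_d$ by $E_0e$, by means of (4.5). Since $\nabla E_0\in L^{6/5}+L^2$, the weak convergence gives
$$\lim_{\sigma\to0}\sigma^{1/2}\mathcal T(d)=-\overline{\int U_2\cdot(fd\cdot\nabla E_0e)\,dz}.$$

*Step 4: evaluation.* Let $\Pi=I-\zeta\otimes\zeta/|\zeta|^2$. The Fourier transform of $E_j$ is $\Pi/(|\zeta|^2+ij)$. By Plancherel's theorem, the limit equals
$$-\sum_{j+l+n=0}f_jf_lf_n\int_{\mathbb R^3}\frac{(d\cdot\zeta)^2\,|\Pi e|^2}{|\zeta|^2\,(|\zeta|^2+ij)(|\zeta|^2-in)}\,\frac{d\zeta}{(2\pi)^3}.$$
The mean of $(d\cdot\zeta)^2|\Pi e|^2$ over the unit sphere is $\frac2{15}\big(2|d|^2-(d\cdot e)^2\big)$. Moreover,
$$\int_0^\infty\frac{r^2\,dr}{(r^2+ij)(r^2-in)}=\frac{\pi}{2(\sqrt{ij}+\sqrt{-in})}.$$
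The limit is therefore
$$-\frac{2|d|^2-(d\cdot e)^2}{30\pi}\sum_{j+l+n=0}\frac{f_jf_lf_n}{\sqrt{ij}+\sqrt{-in}} .$$
The triples that occur are the permutations of $\pm(1,1,-2)$. Hence the sum equals
$$\frac14\Big(\frac{\sqrt2}{1+\sqrt2}+\frac1{\sqrt2}\Big)=\frac{4-\sqrt2}{8}.\qquad\square$$

**Proposition 8.1.** *For a free isotropic body, there is a stroke whose thrust does not belong to $\mathfrak{so}(3)$.*

*Proof.* We may assume that $\mathcal G_2\in\mathfrak{so}(3)$ for every stroke, since otherwise there is nothing to prove.

By Lemma 7.1, $\mathcal S(A_1,A_2)$ then defines a linear map from $F_1\times F_2\in\mathbb R^3$ to the angular velocity of an element of $\mathfrak{so}(3)$. Its determinant is a polynomial in $y_0$, and it is nonzero at $y_0=0$ by (7.3). Choose $y_0\in U\setminus\{0\}$ where it does not vanish, and put $e=y_0/|y_0|$.

Fix $\sigma$ so small that the force of Lemma 8.2 has $\mathcal T(d)\ne0$. Consider also six forces as in Lemma 7.1, for which $F_1\times F_2$ is plus or minus a coordinate vector. Give them small frequencies $\sigma_1,\dots,\sigma_6$ such that $\sigma,\sigma_1,\dots,\sigma_6$ are rationally independent.

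By Lemma 7.1, the six corresponding vectors $\mathcal G_2$ positively span $\mathfrak{so}(3)$. Add these six forces, with suitable amplitudes, to the force of Lemma 8.2. Since $\mathcal G_2$ is additive, we obtain a stroke with $\mathcal G_2=0$.

No new triple of frequencies adds up to zero, so $\mathcal T(d)$ is unchanged. By Lemma 8.1, $\gamma_{\mathcal G_3}\cdot e\ne0$. $\square$

## 9. Self-Propulsion and Steering of a Free Body

**Theorem 9.1.** *Let $\Omega_0$, $\varrho$, $m$ and $U$ be as in Section 2, with no further restriction. Let $y_{\rm in}\in U$, $g_\star\in SE(3)$ and $\varepsilon>0$. For every sufficiently large $T$ there is a control $y\in C^\infty([0,T];U)$, equal to $y_{\rm in}$ near $0$ and $T$, with the following properties.*

(i) *Problem (2.1) has a weak solution, starting from rest, with $g(T)=g_\star$.*

(ii) *Every weak solution starting from rest satisfies $|g(T)-g_\star|<\varepsilon$ and $\sup_t\|v(t)\|_2<\varepsilon$.*

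*Suppose, in addition, that the body is not isotropic, and let $\mathsf g:[0,1]\to SE(3)$ be a continuous path from $1$ to $g_\star$. Then $y$ can be chosen so that all these solutions also satisfy $|g(t)-\mathsf g(t/T)|<\varepsilon$ on $[0,T]$.*

*Proof.* Call a *chain* a continuously parametrized finite concatenation of arcs $\tau\mapsto g\exp(\tau\mathcal G)$, starting at $1$, where $\tau\ge0$ and $\mathcal G$ is a thrust. Call a path *admissible* if it is a uniform limit of chains. Every chain, and hence every admissible path, is a uniform limit of paths $g_\infty$ as in Proposition 6.1.

*Step 1: approximate steering.* Let $\mathcal W$ be the set of $\xi\in\mathfrak e$ for which the path $\exp(\tau\xi)$, $0\le\tau\le1$, is admissible. By the product formula for exponentials, $\mathcal W$ is a closed convex cone. By the commutator formula, $\mathcal W\cap(-\mathcal W)$ is a Lie subalgebra; compare [12]. By Lemma 7.1, this subalgebra contains $\mathfrak p$.

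If $\mathfrak p$ generates $\mathfrak e$, then $\mathcal W=\mathfrak e$. Every continuous path issuing from $1$ is then admissible. By Lemma 7.2, this covers all bodies that are not isotropic.

Otherwise the body is isotropic and $\mathcal W\supset\mathfrak{so}(3)$. By Proposition 8.1 and convexity, $\mathcal W$ contains a nonzero translation. A rotation, followed by a multiple of this translation and by another rotation, reaches any element of $SE(3)$. Thus every element is the end point of an admissible path.

In both cases the thrusts generate $\mathfrak e$ as a Lie algebra.

*Step 2: exact steering.* By Krener's theorem [14], there are thrusts $\mathcal G^1,\dots,\mathcal G^6$ and arbitrarily small $r^0\in(0,\infty)^6$ such that
$$\Psi(r)=\exp(r_1\mathcal G^1)\cdots\exp(r_6\mathcal G^6)$$
is a diffeomorphism on a small closed ball $Z\subset(0,\infty)^6$ about $r^0$.

By Step 1, there is a path as in Proposition 6.1 whose end point $g_1$ is such that $g_\star$ lies in the interior of $g_1\Psi(Z)$. Append the six arcs to it, with amplitudes proportional to $r_j^{1/k_j}$. If the body is not isotropic, the whole path can be taken as close to $\mathsf g$ as we please.

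Proposition 6.1 now provides controls $y_r$, continuous in $r\in Z$. For all weak solutions, $g(T)$ is uniformly close to $g_1\Psi(r)$ when $T$ is large. Fix such a $T$.

For large $N$, the Galerkin end points $g^N(T;r)$ are also uniformly close to $g_1\Psi(r)$. Otherwise, Lemma 3.1 would produce a weak solution violating the previous estimate.

Since $r\mapsto g^N(T;r)$ is continuous, Brouwer's degree gives $r^N\in Z$ with $g^N(T;r^N)=g_\star$. Along a subsequence, $r^N\to r$. Lemma 3.1 then yields a weak solution with control $y_r$ and $g(T)=g_\star$. This proves (i).

The remaining statements follow from Proposition 6.1, if $Z$ is small enough. $\square$

**Remark 9.1.** The time $T$ is large, and the final velocity field is small but need not vanish. Uniqueness of weak solutions is neither used nor asserted. We do not decide whether every isotropic body can track every path in $SE(3)$.

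## 10. An Application: Propulsion by a Force of Zero Average

We return to the translational model studied in [5]. The position of the body is $X(t)=\int_0^t\gamma$, and $\mathcal G_2$, $\mathcal G_3$ are vectors of $\mathbb R^3$.

**Theorem 10.1.** *Let a body of arbitrary smooth shape be driven by the force*
$$\delta(\cos\sigma t+\cos2\sigma t)\,e,\qquad |e|=1,\quad\sigma>0,$$
*and let $d=K^{-1}e$. Then, as $\delta\to0$,*
$$\limsup_{t\to\infty}\Big|\frac{X(t)}t-\delta^2\mathcal G_2(\sigma)-\delta^3\mathcal G_3(\sigma)\Big|=o(\delta^3),$$
*uniformly over all weak solutions with initial data in $\mathcal H$. The function $\mathcal G_3$ is real-analytic on $(0,\infty)$, and*
$$\mathcal G_3(\sigma)\cdot e\sim-\frac{(4-\sqrt2)\big(2|d|^2-(d\cdot e)^2\big)}{240\pi\sqrt\sigma}\quad\text{as }\sigma\to0 .$$
*Consequently, the body covers any given distance for all sufficiently small $\delta>0$, unless $\sigma$ belongs to an exceptional set having finitely many points in each bounded interval.*

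*Proof.* Apply Lemma 6.1 to the field $V$ of Proposition 5.1, with $\beta=\delta$. We obtain
$$\limsup_{t\to\infty}\frac1t\int_0^t|\hat w|\le C\sup_t\|\mathcal N(V,y)\|_{-1}=o(\delta^3).$$
The average of $\hat V$ is $\delta^2\mathcal G_2+\delta^3\mathcal G_3$, up to $o(\delta^3)$. This proves the first assertion.

The solution operator of (4.1) is analytic in $\sigma>0$, with values in $W^{1,2}$. In the absence of rotation, $b$ is bounded on $W^{1,2}\times W^{1,2}\times\mathcal D$. By Lemma 8.1, $\mathcal G_3$ is therefore analytic. Its asymptotic behavior follows from Lemmas 8.1 and 8.2, since $\mathcal G_3\cdot e=\mathcal T(d)$.

Hence the zeros of $\mathcal G_3\cdot e$ are isolated and do not accumulate at $\sigma=0$. For every other $\sigma$, the vector $\delta^2\mathcal G_2+\delta^3\mathcal G_3$ has length at least $c\,\delta^3$ when $\delta$ is small, with $c>0$. This proves the last assertion. $\square$

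**Remark 10.1.** If $\Omega_0=-\Omega_0$, then $v_1$ and $h_c$ are even functions of $x$. Thus $b(v_1,v_1,h_c)=0$ and $\mathcal G_2=0$. The propulsion is then exactly of the third order. This proves, for the above force, that ellipsoids are propelled, as the computations of [5] suggested. For the unit ball we have $K=6\pi I$ (see [11]), and
$$\mathcal G_3(\sigma)\sim-\frac{4-\sqrt2}{8640\,\pi^3\sqrt\sigma}\;e\quad\text{as }\sigma\to0 .$$
The ball drifts in the direction opposite to the stronger phase of the force.
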